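\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orbifold jet differentials and projective connections]{The
Campana--Darondeau--Rousseau conjecture on orbifold jet differentials
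fails in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Campana, Darondeau and Rousseau conjectured that an $n$-dimensional orbifold
$(X,(1-1/m)D)$ with smooth boundary carries a jet differential vanishing on an
ample divisor if and only if $K_X+(1-n/m)^+D$ is big.  We disprove both
implications for every $n\ge2$.  Every smooth hypersurface of degree
$d\ge n+2$ in $\Pj^n$, with a suitable multiplicity, contradicts the predicted
existence.  For a Fermat hypersurface and $n<m\le n+1$, such differentials exist
exactly when $d(1-n/m)>n(n+1)$, whereas the conjectured threshold is $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Demailly's theorem and the conjecture studied here}
Let $X$ be a complex projective manifold of dimension~$n$.  A jet differential on
$X$ that vanishes on an ample divisor gives a differential equation satisfied by
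all entire curves in~$X$.  The basic existence result is due to
Demailly~\cite{Demailly2011}, and its converse to Campana and
P\u{a}un~\cite{CampanaPaun2015}.

\begin{theorem}\label{thm:demailly}
The manifold $X$ carries a nonzero jet differential vanishing on an ample divisor
if and only if $K_X$ is big.
\end{theorem}

Now let $D\subset X$ be a smooth divisor and $m>1$ a rational number.  Entire
curves that meet $D$ only with multiplicity at least $m$ are governed by the
orbifold $(X,\Delta)$, where $\Delta\coloneqq(1-1/m)D$.  For real $j\ge0$ put
\[
 \Delta^{(j)}\coloneqq(1-j/m)^+D,\qquad s^+\coloneqq\max(s,0).
\]
Campana, Darondeau and Rousseau~\cite{CDR2020} constructed jet differentials in
this setting and found that bigness of $K_X+\Delta$ is not enough to produce
them: there are none on $(\Pj^n,\Delta)$ when $m\le n$, whatever the degree
of~$D$.  They proposed the following substitute for Theorem~\ref{thm:demailly}.

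\begin{conjecture}[{\cite[Section~1.2]{CDR2020}}]\label{conj:CDR}
A smooth orbifold $(X,\Delta)$ of dimension $n\ge2$ with smooth boundary carries a
nonzero jet differential vanishing on an ample divisor if and only if
$K_X+\Delta^{(n)}$ is big.
\end{conjecture}

The index $n$ is the truncation level in Cartan's Second Main
Theorem~\cite{Cartan1933}, and it comes from the Wronskian.  A section of a
multiple of $K_X+\Delta^{(n)}$, evaluated on $f'\wedge\cdots\wedge f^{(n)}$, is a
section of the graded bundle attached to the orbifold jet differentials.  The
existence part of the conjecture therefore holds for the graded bundle, as noted
in~\cite{CDR2020}.  That paper also proves the ``only if'' part for smooth ample
divisors on abelian varieties.  On $\Pj^n$, existence is known when the degree
and the multiplicity are large; see
\cite{CDR2020, BrotbekDeng2019, CDDR2024}.  To our knowledge, no vanishing
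theorem valid in all orders and weights was available once $K_X+\Delta^{(n)}$ is
big.  The vanishing results of \cite{Diverio2009} concern orders less than~$n$,
and those of \cite{DemaillyElGoul2000, HHMX2026} concern order two on surfaces.

The expression $f'\wedge\cdots\wedge f^{(n)}$ depends on the coordinates, and
making it intrinsic requires a connection.  Wang and Xie~\cite{WangXie2026}
showed how restrictive this is.  By varying the highest jet of a curve while the
lower jets stay fixed, they proved that Noguchi's positivity condition on a
Wronskian~\cite{Noguchi2011} forces a holomorphic projective connection, which a
nonlinear hypersurface cannot have.  We adapt this strategy to arbitrary
orbifold jet differentials and use it to disprove Conjecture~\ref{conj:CDR}.

\subsection{Basic definitions}
Throughout, $n\ge2$.  A \emph{jet differential} of order $k$ and weight $w$ is
locally a polynomial in the derivatives $f',\dots,f^{(k)}$ of a curve germ,
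homogeneous of degree $w$ when $f^{(j)}$ has degree~$j$.  We do not assume
invariance under reparametrization.

\begin{definition}[{\cite[Section~3.3]{CDR2020}}]\label{def:orbifold}
Let $P$ be a jet differential on $X$, holomorphic outside $D$ and meromorphic
along~$D$.  It is an \emph{orbifold jet differential} if, for every local
equation $z$ of $D$, it is locally a combination of the monomials
\begin{equation}\label{eq:generators}
 z^l(z')^{\alpha_1}\cdots(z^{(k)})^{\alpha_k},
 \qquad l\in\Z,\quad l+\sum_{j=1}^k\alpha_j(1-j/m)^+\ge0,
\end{equation}
with holomorphic jet differentials as coefficients.  Those of order $k$ and
weight $w$ form a vector bundle $E_{k,w}\Omega_{X,\Delta}$.
\end{definition}

A differential \emph{vanishing on an ample divisor} is a global section of
$E_{k,w}\Omega_{X,\Delta}\otimes\mathcal A^{-1}$ with $\mathcal A$ ample.  On
$\Pj^n$ we may take $\mathcal A=\cO(1)$.  In~\cite{CDR2020} these differentials
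are also considered on an adapted Galois cover of~$X$.  This does not change the
existence question, since the product of the Galois conjugates of a section
descends to~$X$.

\subsection{Main results}
For a hypersurface $D\subset\Pj^n$ of degree $d$, Conjecture~\ref{conj:CDR}
predicts existence as soon as $d(1-n/m)>n+1$.

\begin{theorem}\label{thm:all-smooth}
Let $D\subset\Pj^n$ be any smooth hypersurface of degree $d\ge n+2$.  Assume that
\begin{equation}\label{eq:hypotheses}
 d\Bigl(1-\frac nm\Bigr)\le2(n+1)
 \qquad\text{and}\qquad
 d\Bigl(1-\frac{n+1}m\Bigr)\le n+1 .
\end{equation}
Then
\begin{equation}\label{eq:vanishing}
 H^0\bigl(\Pj^n,E_{k,w}\Omega_{\Pj^n,\Delta}\otimes\cO(-1)\bigr)=0
 \qquad\text{for all } k,w\ge1 .
\end{equation}
\end{theorem}

If $m$ is slightly larger than $nd/(d-n-1)$, then \eqref{eq:hypotheses} holds and
$K_{\Pj^n}+\Delta^{(n)}$ is ample.  Hence every smooth hypersurface of degree at
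least $n+2$ supports a counterexample.  Integer multiplicities occur in every
dimension, for instance
\[
 m=n+1,\qquad (n+1)^2<d\le2(n+1)^2 .
\]
In the plane one may also take any smooth quartic with $m=9,10,11$ or $12$.

For Fermat hypersurfaces we find the exact threshold, which is $n$ times the
conjectured one.

\begin{theorem}\label{thm:fermat}
Let $d\ge n+2$ and $n<m\le n+1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D$ is the Fermat hypersurface of degree $d$, then \eqref{eq:vanishing}
holds if and only if $d(1-n/m)\le n(n+1)$.
\item If $d(1-n/m)\le n(n+1)$, then \eqref{eq:vanishing} holds for a very general
hypersurface $D$ of degree~$d$.
\end{enumerate}
\end{theorem}

When $n=2$, the thresholds $2(n+1)$ and $n(n+1)$ coincide, so the first bound in
\eqref{eq:hypotheses} is sharp.  For example, with $m=3$ the conjecture predicts
differentials from degree $10$ on, while the least degree in which some smooth
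plane curve admits one is~$19$.

Finally, the other implication fails too, and changing the index does not
restore the equivalence.

\begin{theorem}\label{thm:no-repair}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no real number $j\ge0$ such that, for all orbifolds
$(\Pj^n,\Delta)$ with smooth boundary, a nonzero jet differential vanishing on an
ample divisor exists if and only if $K_{\Pj^n}+\Delta^{(j)}$ is big.
\item There is an $n$-dimensional orbifold $(X,\Delta)$ with smooth irreducible
boundary that carries such a differential although $K_X+\Delta^{(n)}$ is not big.
\end{enumerate}
\end{theorem}

Part (b) is elementary; the substance of the paper is the failure of existence.

To prove Theorem~\ref{thm:all-smooth}, we encode a differential as a polynomial
on the jets of $\C^{n+1}$ whose order of vanishing along the jets of $D$ exceeds
its degree.  We then rescale the jets so that a single nonlinear term survives in
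the equations of~$D$, namely the Hessian term accompanying the $n$-th jet.
Variation in the directions of the lower jets lets us assume that the polynomial
depends on the higher jets only through one Wronskian.  Variation in the
remaining direction forces this dependence to be linear.  The two coefficients
then define a meromorphic connection for which $D$ is totally geodesic, with
polar divisor of degree at most~$n$.  Duality in the Jacobian ring rules this out,
taking the place of the Chern-class obstruction of~\cite{WangXie2026}.

Several ingredients come from earlier work.  Taking the discriminant with respect
to the Wronskian is an idea of Demailly and El~Goul for $2$-jets on
surfaces~\cite{DemaillyElGoul2000}; the rescaling makes it available in every
dimension and order.  Lemma~\ref{lem:lower} is a form of the logarithmic
Br\"uckmann--Rackwitz vanishing theorem~\cite{BR1990, Diverio2009}.  Wronskians of
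meromorphic connections go back to Siu and Nadel~\cite{Siu1987, Nadel1989}, and
the existence half of Theorem~\ref{thm:fermat}(a) is the classical construction
of Cartan and Green~\cite{Cartan1933, Green1975}.

Section~\ref{sec:prelim} collects the algebraic tools.
Section~\ref{sec:forward} proves Theorem~\ref{thm:all-smooth},
Section~\ref{sec:fermat} proves Theorem~\ref{thm:fermat}, and
Section~\ref{sec:consequences} proves Theorem~\ref{thm:no-repair}.

\section{Preliminaries}\label{sec:prelim}

Let $D=\{F=0\}\subset\Pj^n$ be smooth of degree $d\ge n+2$.  We write a $k$-jet of
a curve in $\C^{n+1}$ as
\[
 f(t)=v_0+v_1t+\cdots+v_kt^k,\qquad v_i\in\C^{n+1},
\]
and we also denote $v_0$ by $x=(x_0,\dots,x_n)$.  Let $\cV$ be the set of jets
with $x\ne0$.  Put
\[
 F(f(t))\equiv\sum_{i=0}^kF_i\,t^i \pmod{t^{k+1}},
 \qquad L_i\coloneqq\sum_{a=0}^n v_{ia}\,\partial_aF(x).
\]
By Euler's formula, $L_0=d\cdot F(x)$.

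\subsection{Triangular systems and their order functions}
A \emph{triangular system} is a sequence of polynomials $G_0,\dots,G_k$ of the form
\[
 G_0=F(x),\qquad G_i=L_i+(\text{a polynomial in }v_0,\dots,v_{i-1})\quad(i\ge1).
\]
The sequence $F_0,\dots,F_k$ is an example.  Since the gradient of $F$ has no zero
on $\C^{n+1}\setminus\{0\}$, the $G_i$ are part of a local coordinate system at
every point of~$\cV$.

Fix weights $d=b_0\ge b_1\ge\cdots\ge b_k\ge0$.  For real $\nu$, let $\cI_\nu$ be the
ideal sheaf on $\cV$ generated by the monomials $G_0^{\alpha_0}\cdots G_k^{\alpha_k}$
with $\sum b_i\alpha_i\ge\nu$.  For a polynomial $N\ne0$ in $v_0,\dots,v_k$, set
\[
 \ord N\coloneqq\max\{\nu: N\text{ is a section of }\cI_\nu\}.
\]
We call $N$ \emph{positive} if it is homogeneous and $\ord N>\deg N$, where $\deg$
is the total degree in all the variables.  A positive polynomial stays positive
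when the weights are increased.  The \emph{centre} $\Sigma\subset\cV$ is the common
zero set of those $G_i$ for which $b_i>0$.

\begin{lemma}\label{lem:order}
The function $\ord$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It can be computed near any point of $\Sigma$, and
$\ord(NN')=\ord N+\ord N'$.
\item Suppose that $v_i$ occurs in no $G_j$ with $j\ne i$.  If $\partial$ is a
directional derivative with respect to $v_i$, then
$\ord\partial N\ge\ord N-b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centre is an iterated affine bundle over the punctured cone of $D$, so it is
smooth and connected.  The graded algebra of the filtration $(\cI_\nu)$ is a
polynomial algebra over $\cO_\Sigma$.  It has no zero divisors, and a nonzero
section of it vanishes on no open subset of~$\Sigma$.  This proves~(i).  In (ii),
$\partial$ annihilates every $G_j$ with $j\ne i$, so the Leibniz rule gives
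$\partial\cI_\nu\subset\cI_{\nu-b_i}$.
\end{proof}

\subsection{Jet differentials as positive polynomials}
\begin{lemma}\label{lem:dictionary}
If $E_{k,w}\Omega_{\Pj^n,\Delta}\otimes\cO(-1)$ has a nonzero section, then there is a
positive polynomial for the system $F_0,\dots,F_k$ and the weights
$b_i=d(1-i/m)^+$.
\end{lemma}

\begin{proof}
Evaluate the section on the image of $f$ in $\Pj^n$, and trivialize $\cO(-1)$ by
the vector~$x$.  This gives a function $P$ on $\{F_0\ne0\}$, homogeneous of
degree~$-1$.  The monomials \eqref{eq:generators} of weight at most $w$ have poles of
order at most~$w$.  Hence $N\coloneqq F_0^wP$ is regular on $\cV$.  The complement of
$\cV$ has codimension $n+1$, so $N$ is a polynomial, of degree $dw-1$.

On a chart $x_a\ne0$, take $z=F/x_a^d$.  Then $z$ is $F_0$ times a unit, and
$z^{(j)}$ is a combination of $F_0,\dots,F_j$ with regular coefficients.  Thus
$z^{(j)}\in\cI_{b_j}$, and the inequality in \eqref{eq:generators} gives
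$\ord N\ge dw$.
\end{proof}

\subsection{Polynomials in the lower jets}\label{sec:lower}
Put $R\coloneqq\C[v_0,\dots,v_{n-1}]$, and consider the affine schemes
\[
 Y\coloneqq\{L_1=\cdots=L_{n-1}=0\}\subset(\C^{n+1})^n,
 \qquad Z\coloneqq Y\cap\{F(x)=0\}.
\]
Away from $\{x=0\}$, they are vector bundles over $\C^{n+1}\setminus\{0\}$ and over
the punctured cone of $D$, of codimensions $n-1$ and~$n$.  The set $\{x=0\}$ has
codimension $n+1$.  Therefore $Y$ and $Z$ are reduced and irreducible complete
intersections.  Moreover $Y$ is smooth in codimension one, hence normal.

Let $\val$ be the order of vanishing on $Y$ along $Z$, so that $\val F=1$.  We call
$A\in R$ \emph{tensorial} if it is invariant under all substitutions
$v_i\mapsto v_i+c_ix$ with $1\le i\le n-1$ and $c_i\in\C$.

\begin{lemma}\label{lem:lower}
Let $A\in R$ be nonzero, tensorial, and homogeneous of degree $e$ in~$x$.  Then
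$A|_Y\ne0$.  For every integer $0\le p\le\val A$, there is a nonzero
$\widetilde A\in R$, homogeneous of degree $e-dp$ in $x$, such that
$A=F^p\widetilde A$ on~$Y$.  In particular,
\[
 d\val A\le e .
\]
\end{lemma}

\begin{proof}
The substitution $v_i\mapsto v_i+c_ix$ adds $c_iL_0$ to $L_i$.  Every point with
$F(x)\ne0$ can therefore be moved into $Y$, and so $A|_Y\ne0$.  The function
$A/F^p$ has no polar divisor on the normal affine variety $Y$, so it is the
restriction of a polynomial.  The ideal of $Y$ is homogeneous in $x$, so we may
keep only the component of degree $e-dp$ of that polynomial.  This component is
nonzero, whence $e-dp\ge0$.
\end{proof}

For $\xi\in\C^{n+1}\setminus\{0\}$, set
\[
 M_\xi\coloneqq\det(v_0,\dots,v_{n-1},\xi)\in R .
\]
At a general point of $Z$, the vectors $v_0,\dots,v_{n-1}$ span the kernel of the
differential of $F$ at~$x$.  Also $\partial_\xi F(x)\ne0$ there, because
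$\partial_\xi F$ is a nonzero form of degree less than~$d$.  Hence
\begin{equation}\label{eq:units}
 \val M_\xi=\val\partial_\xi F=0 .
\end{equation}

\subsection{Two lemmas on the Jacobian ideal}
The partial derivatives $\partial_0F,\dots,\partial_nF$ form a regular sequence.  We
write $J$ for the ideal they generate, in $\C[x]$ or in any larger polynomial ring.
Define the Wronskian and the Hessian term by
\[
 W\coloneqq\det(v_0,\dots,v_n),\qquad
 H\coloneqq\frac12\sum_{i=1}^{n-1}\Hess_xF(v_i,v_{n-i})\in R .
\]

\begin{lemma}\label{lem:linkage}
Let $Q\in\C[v_0,\dots,v_n]$.  If $QW\in(L_0,\dots,L_n)$, then $Q\in J$.
\end{lemma}

\begin{proof}
We use a standard fact \cite[Theorem~2.3.9 and Corollary~2.3.10]{BrunsHerzog}.
If $(p_i)$ and $(q_a)$ are regular sequences of the same length and
$p_i=\sum_a c_{ia}q_a$, then the annihilator of $\det(c_{ia})$ modulo $(p_i)$ is the
ideal~$(q_a)$.

The zero set of $L_0,\dots,L_n$ is the union of $\{x=0\}$ and a smooth subvariety of
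$\{x\ne0\}$, both of codimension $n+1$.  So these homogeneous polynomials form a
regular sequence.  The fact applies with $p_i=L_i$, $q_a=\partial_aF$ and
$c_{ia}=v_{ia}$.
\end{proof}

\begin{lemma}[Poles of a connection]\label{lem:poles}
Let $A\in R$ be nonzero and homogeneous of degree $e$ in $x$, with $4e<d$.  If
$AH\in J$, then $e\ge n+1$.
\end{lemma}

\begin{proof}
Write $v=(v_1,\dots,v_{n-1})$ and
\[
 H=\sum_{c=0}^n\frac{\Gamma^c}{A}\,\partial_cF ,
\]
where $\Gamma^c\in R$ is homogeneous of degree $e-1$ in~$x$.  Let $\partial^3$ be any
partial derivative of order three in the variables~$v$.  Since $H$ is quadratic in
$v$,
\[
 \sum_c A^4\,\partial^3\Bigl(\frac{\Gamma^c}{A}\Bigr)\,\partial_cF=0 .
\]
The coefficients of this relation are polynomials of degree $4e-1<d-1$ in~$x$.
All relations among the $\partial_cF$ are generated by the Koszul relations, whose
coefficients have degree $d-1$.  Hence $\partial^3(\Gamma^c/A)=0$, and
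$\Gamma^c/A\in\C(x)[v]$.

Let $B\in\C[x]$ be the greatest common divisor of the coefficients of $A$, viewed as
a polynomial in~$v$.  It is a nonzero form of degree at most~$e$.  By Gauss's
lemma, $A/B$ divides each $\Gamma^c$ in $R$, so $BH\in J$.  Comparing coefficients in
$v$ gives
\begin{equation}\label{eq:christoffel}
 B\,\partial_a\partial_bF=\sum_c\Gamma^c_{ab}\,\partial_cF,
 \qquad \Gamma^c_{ab}\in\C[x],\quad 0\le a,b\le n .
\end{equation}

Recall Macaulay's theorem \cite[Theorem~6.19]{Voisin}.  The quotient of $\C[x]$ by a
regular sequence of $n+1$ forms of degree $s$ vanishes in degrees above
$(n+1)(s-1)$, is one-dimensional in that degree, and multiplication into that
degree is a perfect pairing.

Since $\deg B<d-1$, we have $B\notin J$.  There is therefore a form $B'$ of degree
$(n+1)(d-2)-\deg B$ with $BB'\notin J$.  By \eqref{eq:christoffel}, $B'$ is not in
the ideal generated by the second partial derivatives of~$F$.  By Euler's formula
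these have no common zero in $\Pj^n$, so $n+1$ general linear combinations of them
form a regular sequence of degree $d-2$.  Consequently $\deg B'\le(n+1)(d-3)$, which
means $\deg B\ge n+1$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:christoffel} says that $F$ has zero Hessian for the meromorphic
connection on $\C^{n+1}$ with Christoffel symbols $\Gamma^c_{ab}/B$.  The cone of $D$
is then totally geodesic, as in~\cite{Nadel1989}.  The bound $n+1$ is attained by
the Fermat polynomial, with $B=x_0\cdots x_n$.
\end{remark}

\section{Positivity forces a connection with too few poles}\label{sec:forward}

We prove Theorem~\ref{thm:all-smooth} by contradiction.  Assume
\eqref{eq:hypotheses}, and suppose that \eqref{eq:vanishing} fails for some $k$
and~$w$.  Increasing $k$ if necessary, we may assume $k\ge n$.

\medskip
\noindent\textbf{Step 1: Choosing the weights.}
Set
\[
 b\coloneqq\max\{n+1,\ d(1-n/m)\},\qquad \eta\coloneqq b-(n+1).
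\]
We claim that
\begin{equation}\label{eq:eta}
 0\le\eta\le n+1,\qquad 4\eta\le d .
\end{equation}
The first part follows from the first inequality in \eqref{eq:hypotheses}, and it
gives $b\ge2\eta$.  If $\eta>0$, then $b=d(1-n/m)$, and the second inequality in
\eqref{eq:hypotheses} reads $d/m\ge\eta$.  Hence $d=b+nd/m\ge(n+2)\eta\ge4\eta$.

From now on we use the weights
\begin{equation}\label{eq:weights}
 b_i=d\quad(i<n),\qquad b_n=b,\qquad b_i=n+1\quad(i>n).
\end{equation}
By \eqref{eq:hypotheses}, they are at least as large as those of
Lemma~\ref{lem:dictionary}.  So there is a positive polynomial $N$ for the system
$F_0,\dots,F_k$ and the weights~\eqref{eq:weights}.

\medskip
\noindent\textbf{Step 2: Keeping a single nonlinear term.}
Put $\theta_0=0$, $\theta_n=2$, and $\theta_i=1$ for all other~$i$.  Let
$\sigma_\varepsilon$ be the rescaling $v_i\mapsto\varepsilon^{\theta_i}v_i$.  For
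$i\ge1$, every term of $F_i-L_i$ has degree at least two in $v_1,\dots,v_{i-1}$.
Every term of $F_n-L_n-H$ has degree at least three in $v_1,\dots,v_{n-1}$.  Therefore
$G_i^\varepsilon\coloneqq\varepsilon^{-\theta_i}F_i\circ\sigma_\varepsilon$ is polynomial
in $\varepsilon$, and at $\varepsilon=0$ we obtain the triangular system
\begin{equation}\label{eq:model}
 G_0=F(x),\qquad G_n=L_n+H,\qquad G_i=L_i\quad(i\ne0,n).
\end{equation}

Let $N^\varepsilon$ be $N\circ\sigma_\varepsilon$ divided by the largest possible power
of~$\varepsilon$.  Then $N^0$ is nonzero and homogeneous of degree $\deg N$.  The
functions $\varepsilon,G_0^\varepsilon,\dots,G_k^\varepsilon$ are part of a local
coordinate system on $\cV\times\C$.  In the Taylor expansion of $N^\varepsilon$ with
respect to the $G_i^\varepsilon$, the coefficients of weight less than $\ord N$ vanish
for $\varepsilon\ne0$, and hence also for $\varepsilon=0$.  Thus $N^0$ is positive for the
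system~\eqref{eq:model}.  In the rest of the proof, $\ord$ refers to this system.

\medskip
\noindent\textbf{Step 3: Variation along the lower jets.}
Let $U$ be the unipotent group of substitutions
\[
 v_i\mapsto v_i+c_iv_0\quad(1\le i<n),\qquad
 v_i\mapsto v_i+\sum_{j<n}c_{ij}v_j\quad(i\ge n),
\]
with constant coefficients.  Euler's formula gives
$\Hess_xF(v_0,v_j)=(d-1)L_j$.  An element of $U$ therefore changes each $G_i$ by a
linear combination of $G_0,\dots,G_{n-1}$.  These have the maximal weight $d$, so $U$
preserves~$\ord$.

Let $T$ be the torus generated by the homotheties, the $\sigma_\varepsilon$, and the
rescalings of a single $v_i$ with $i>n$.  It normalizes $U$ and multiplies each
$G_i$ by a character.  The connected solvable group $TU$ thus acts on the nonzero
finite-dimensional space formed by $0$ and the positive polynomials of degree
$\deg N^0$.  By the Lie--Kolchin theorem it has an eigenvector there.  Since the
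group is connected, the irreducible factors of this eigenvector are again
eigenvectors, and by Lemma~\ref{lem:order}(i) one of them is positive.

We may therefore assume that $N$ is positive, irreducible, $U$-invariant, and an
eigenvector of~$T$.

\medskip
\noindent\textbf{Step 4: Reduction to a polynomial in the Wronskian.}
For $i\ge n$ put $W_i\coloneqq\det(v_0,\dots,v_{n-1},v_i)$, so that $W_n=W$.  Where
$M_\xi\ne0$, the group $U$ moves $v_i$ to $(W_i/M_\xi)\,\xi$.  Hence $N$ is a polynomial
in $W_n,\dots,W_k$ with coefficients in $R[1/M_\xi]$.  The $W_i$ are algebraically
independent over $R$, so these coefficients do not depend on~$\xi$.  The common
zero set of the $M_\xi$ has codimension two, so the coefficients lie in~$R$.

Let $i>n$, and suppose that $N$ depends on~$v_i$.  Being homogeneous in $v_i$, it is
divisible by $W_i$, and being irreducible, it is a constant multiple of~$W_i$.  The
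derivative of $W_i$ with respect to $v_i$ in the direction $\xi$ is $M_\xi$, which has
order zero by~\eqref{eq:units}.  Lemma~\ref{lem:order}(ii) then gives
$\ord W_i\le n+1=\deg W_i$, contradicting positivity.  Consequently
\begin{equation}\label{eq:N-in-W}
 N=\sum_{l=0}^rA_lW^l,\qquad A_l\in R,\quad A_r\ne0 .
\end{equation}

Since $N$ and $W$ are $U$-invariant, the $A_l$ are tensorial.  The total degree and
the $\sigma_\varepsilon$-degree of $W$ are both $n+1$.  For a monomial of $R$, the
difference of these two degrees is its degree in~$x$.  Hence all the $A_l$ are
homogeneous of one and the same degree $e$ in~$x$.  Writing $\nu\coloneqq\ord N$, we
obtain
\begin{equation}\label{eq:nu-large}
 \nu>\deg N\ge e+r(n+1).
\end{equation}

\medskip
\noindent\textbf{Step 5: Transverse variation of the highest jet.}
Keep $(v_0,\dots,v_{n-1})$ in $Y$, set $v_i=0$ for $i>n$, and let $v_n=s\xi$, where $s$
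is a free parameter.  On this family $G_i=0$ for $i\ne0,n$, while
\[
 W=sM_\xi,\qquad
 G_n=s\,\partial_\xi F+H=\frac{\partial_\xi F}{M_\xi}\,(W-\rho_\xi),
 \qquad \rho_\xi\coloneqq-\frac{HM_\xi}{\partial_\xi F}.
\]
By \eqref{eq:units}, $M_\xi$ and $\partial_\xi F$ are units in the discrete valuation ring
$\cO_{Y,Z}$.  We can thus expand
\[
 N=\sum_{l=0}^rC_l\,(W-\rho_\xi)^l,\qquad C_l\in\cO_{Y,Z}.
\]
The restriction of $N$ lies in the ideal generated by the monomials $F^pG_n^l$ with
$dp+bl\ge\nu$.  Therefore
\begin{equation}\label{eq:newton}
 d\val C_l\ge\nu-bl\qquad(0\le l\le r).
\end{equation}

If $r=0$, then \eqref{eq:newton} and Lemma~\ref{lem:lower} give $\nu\le e$,
contradicting~\eqref{eq:nu-large}.

Suppose that $r\ge2$, and let $\delta\in R$ be the discriminant of \eqref{eq:N-in-W} as a
polynomial in~$W$.  As $N$ is irreducible, this polynomial is irreducible over the
fraction field of $R$, so $\delta\ne0$.  The discriminant is homogeneous of degree
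$2r-2$ in the coefficients.  Hence $\delta$ is tensorial, of degree $(2r-2)e$ in~$x$.

The discriminant is unchanged by translation of the variable, so on $Y$ it can be
computed from the~$C_l$.  Each of its monomials $C_{l_1}\cdots C_{l_{2r-2}}$ satisfies
$l_1+\cdots+l_{2r-2}=r(r-1)$.  Lemma~\ref{lem:lower} and \eqref{eq:newton} now yield
\[
 (2r-2)e\ \ge\ d\val\delta\ \ge\ (2r-2)\nu-b\,r(r-1).
\]
Thus $\nu\le e+br/2\le e+r(n+1)$, again contradicting~\eqref{eq:nu-large}.  We conclude
that $r=1$.

\medskip
\noindent\textbf{Step 6: The connection and its poles.}
We now have $N=A_1W+A_0$, with $C_1=A_1$ and $C_0=A_1\rho_\xi+A_0$.  Put
$p\coloneqq\val A_1$ and $e'\coloneqq e-dp$.  Lemma~\ref{lem:lower} gives $e'\ge0$.  By
\eqref{eq:newton} and \eqref{eq:nu-large},
\[
 dp+b\ \ge\ \nu\ >\ dp+e'+n+1 .
\]
Hence $e'<\eta$, and \eqref{eq:eta} implies
\begin{equation}\label{eq:e-small}
 e'<n+1,\qquad 4e'<d .
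\end{equation}

Moreover $d\val C_0\ge\nu>dp$, so $\val C_0>p$ and $\val A_0\ge p$.  By
Lemma~\ref{lem:lower}, we may write $A_l=F^p\widetilde A_l$ on $Y$ for $l=0,1$, where
$\widetilde A_l\in R$ is independent of $\xi$, and $\widetilde A_1\ne0$ has degree $e'$
in~$x$.  (If $A_0=0$, take $\widetilde A_0=0$.)  The inequality $\val C_0>p$ says that
\[
 \widetilde A_1HM_\xi-\widetilde A_0\,\partial_\xi F=0\qquad\text{on }Z .
\]
Since $Z$ is reduced, the left-hand side belongs to $(L_0,\dots,L_{n-1})$.  This holds
for every $\xi$, and the expression is linear in~$\xi$.  Substituting $\xi=v_n$, we get
\[
 \widetilde A_1HW\in(L_0,\dots,L_n).
\]
Lemma~\ref{lem:linkage} gives $\widetilde A_1H\in J$.  As $4e'<d$,
Lemma~\ref{lem:poles} then forces $e'\ge n+1$.  This contradicts \eqref{eq:e-small}
and proves Theorem~\ref{thm:all-smooth}.\qed

\section{The exact threshold for Fermat hypersurfaces}\label{sec:fermat}

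In this section $F=x_0^d+\cdots+x_n^d$ and $n<m\le n+1$.  The function $\ord$ refers to
the system $F_0,F_1,\dots$ with the weights $b_i=d(1-i/m)^+$.

\subsection{The Fermat Wronskian}
For an $n$-jet $f=(f_0,\dots,f_n)$, let $c_{ia}$ be the coefficient of $t^i$ in
$f_a(t)^d$.  It is divisible by $x_a^{d-i}$, so
\[
 \Theta\coloneqq\frac{\det(c_{ia})_{0\le i,a\le n}}{(x_0\cdots x_n)^{d-n}}
\]
is a homogeneous polynomial of degree $n(n+1)$.

\begin{lemma}\label{lem:theta}
The polynomial $\Theta$ is squarefree, is divisible by no $x_a$, and satisfies
$\ord\Theta=d(1-n/m)$.
\end{lemma}

\begin{proof}
After division by $x_a^{d-n}$, the column of index $a$ restricts on $\{x_a=0\}$ to
$\bigl(0,\dots,0,\binom dn v_{1a}^n\bigr)$.  The corresponding cofactor is not
identically zero, so $x_a\nmid\Theta$.  Where $x_0\cdots x_n\ne0$, the map
$f\mapsto(c_{ia})$ is \'etale.  Since the generic determinant is squarefree, so
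is~$\Theta$.

The sum of the columns of $(c_{ia})$ is $(F_0,\dots,F_n)$.  Substitute it for the
column of index~$0$ and expand.  Near a general point of the centre, this writes
$\Theta$ as a combination of $F_0,\dots,F_n$.  Up to a unit, the coefficient of $F_n$ is
the Wronskian of $f_1^d,\dots,f_n^d$.  It is nonzero at such a point, because
$f_1,\dots,f_n$ can be chosen generically on the centre.  Hence $\ord\Theta=b_n$.
\end{proof}

\subsection{Every positive polynomial is divisible by the Wronskian}
\begin{proposition}\label{prop:divisible}
If $N\in\C[v_0,\dots,v_n]$ is positive, then $\Theta$ divides~$N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta}, it suffices to prove $N(f)=0$ for every jet $f$ with
$\Theta(f)=0$ and $x_0\cdots x_n\ne0$.  For such a jet there is
$\lambda\in\C^{n+1}\setminus\{0\}$ with
$\sum_a\lambda_af_a^d\equiv0\pmod{t^{n+1}}$.  Consider the affine algebraic curve
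\[
 \bigl\{y\in\C^{n+1}:\ (y_0^d,\dots,y_n^d)\in(1,\dots,1)+\C\lambda\bigr\},
\]
and let $C$ be an irreducible component of it through $(1,\dots,1)$.  For $y\in C$, the
jet $y\cdot f\coloneqq(y_0f_0,\dots,y_nf_n)$ satisfies $F_i(y\cdot f)=F_i(f)$ for
$0\le i\le n$.

Let $y\to\infty$ in~$C$.  Since no $x_a$ vanishes, the jets $y\cdot f/|y|$ stay in a
compact subset of $\cV$, and on them every $F_i$ is $O(|y|^{-d})$.  All the weights are
at most $d$, so $N(y\cdot f/|y|)=O(|y|^{-\ord N})$.  By homogeneity,
\[
 N(y\cdot f)=O\bigl(|y|^{\deg N-\ord N}\bigr)\longrightarrow0 .
\]
The maximum principle on $C$ shows that $N(y\cdot f)$ vanishes identically.  In
particular $N(f)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fermat}}
\begin{proof}
Assume that $d(1-n/m)\le n(n+1)$ and that \eqref{eq:vanishing} fails.
Lemma~\ref{lem:dictionary} provides a positive polynomial.  As $m\le n+1$, we have
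$b_i=0$ for $i>n$, so the ideals $\cI_\nu$ are generated by functions of
$v_0,\dots,v_n$.  Expand the polynomial in the variables $v_i$ with $i>n$.  Any nonzero
coefficient has no smaller order and no larger degree, so it is positive.

Choose a positive $N\in\C[v_0,\dots,v_n]$ of least degree.  By
Proposition~\ref{prop:divisible}, $N=\Theta N'$.  By Lemma~\ref{lem:theta},
$\ord\Theta\le\deg\Theta$.  Hence $N'$ is positive by Lemma~\ref{lem:order}(i), which
contradicts the choice of~$N$.

Assume now that $d(1-n/m)>n(n+1)$.  For a unit $g(t)$ we have
$\Theta(gf)=g(0)^{n(n+1)}\Theta(f)$.  Thus $\Theta$ is a holomorphic jet differential on
$\Pj^n$ with values in $\cO(n(n+1))$.  It vanishes on the $n$-jets of curves in $D$, so
it lies locally in the ideal $(z,z',\dots,z^{(n)})$.  Choose an integer $q\ge1$ such
that $q(1-n/m)$ is an integer.  By Definition~\ref{def:orbifold},
\[
 \Theta^q/F^{\,q(1-n/m)}
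\]
is a nonzero orbifold jet differential.  It takes values in a line bundle of degree
$q\bigl(n(n+1)-d(1-n/m)\bigr)<0$.  This proves~(a).

For fixed $k$ and $w$, the bundles $E_{k,w}\Omega_{\Pj^n,\Delta}$ form a locally free
family over the space of smooth hypersurfaces of degree~$d$.  By (a) and
semicontinuity, the group in \eqref{eq:vanishing} is zero on a nonempty Zariski open
subset of this space.  Intersecting these countably many open sets proves~(b).
\end{proof}

\begin{remark}
The assumption $m\le n+1$ served only to remove the jets of order greater than~$n$.
For differentials of order $n$, the same proof applies to every $m>n$, including
the logarithmic case $m=\infty$.  So the complement of a Fermat or very general
hypersurface of degree $n+2\le d\le n(n+1)$ has no nonzero logarithmic jet
differential of order $n$ vanishing on an ample divisor.
\end{remark}

\section{Consequences for the conjecture}\label{sec:consequences}

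\subsection{No other index gives a criterion}
\begin{proof}[Proof of Theorem~\ref{thm:no-repair}\textup{(a)}]
Suppose first that $j<n+1$.  Take any smooth $D$ of degree $d=n+2$, and let
$m=(n+1)(n+2)$.  Then
\[
 d\Bigl(1-\frac{n+1}m\Bigr)=n+1,\qquad
 d\Bigl(1-\frac nm\Bigr)=n+1+\frac1{n+1}.
\]
Thus $K_{\Pj^n}+\Delta^{(j)}$ is ample, while Theorem~\ref{thm:all-smooth}
gives~\eqref{eq:vanishing}.

Suppose next that $j\ge n+1$.  Take $m=n+1$ and a Fermat hypersurface of degree
$d>n(n+1)^2$.  By Theorem~\ref{thm:fermat} there is a nonzero differential vanishing
on an ample divisor, while $\Delta^{(j)}=0$.
\end{proof}

\subsection{Why the bigness condition is not necessary}
\begin{proof}[Proof of Theorem~\ref{thm:no-repair}\textup{(b)}]
Let $S_1,\dots,S_{n-1}$ be compact curves of genus at least two, with $S_1$ a connected
\'etale cyclic cover of degree five of a curve of genus two.  The group $\mu_5$ acts
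freely on
\[
 \widetilde X\coloneqq\Pj^1\times S_1\times\cdots\times S_{n-1},
\]
by rotating the coordinate $u$ of $\Pj^1$ and by deck transformations on~$S_1$.  Let
$X\coloneqq\widetilde X/\mu_5$, let $D$ be the image of $\{u^5=1\}$, and take $m=2$.  Then
$D\simeq S_1\times\cdots\times S_{n-1}$ is smooth and irreducible.  We have
$\Delta^{(n)}=0$, and $X$ is covered by rational curves, so $K_X+\Delta^{(n)}$ is not
big.

Choose a nonzero holomorphic $1$-form $\omega_i$ on each~$S_i$.  The symmetric
differential
\[
 \frac{(\mathrm du)^2}{u^5-1}\,\omega_1\cdots\omega_{n-1}
\]
satisfies Definition~\ref{def:orbifold} on $\widetilde X$.  It vanishes on the ample
divisor $\{u=\infty\}+\sum_i\operatorname{div}\omega_i$.  The product of its five
translates descends to a nonzero orbifold jet differential on $(X,\Delta)$ vanishing
on an ample divisor.
\end{proof}

\begin{remark}
Two questions are not settled here.  For $n\ge3$, we do not know whether
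Theorem~\ref{thm:fermat}(b) holds for every smooth hypersurface.  We also do not know
whether bigness of $K_X+\Delta^{(j)}$ becomes a sufficient condition for some $j$
depending only on~$n$.  The proof of Theorem~\ref{thm:no-repair}(a) shows that such a
$j$ must be at least $n+1$.
\end{remark}

\end{document}
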